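\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}[thm]{Assumption}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\crk}{\mathsf{cr}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\sin}{\mathsf{in}}
\newcommand{\qin}{\mathsf{in}}
\newcommand{\qout}{\mathsf{out}}
\newcommand{\qmid}{\mathsf{mid}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The size of Craig interpolants in propositional dynamic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case size of Craig interpolants in propositional dynamic logic, with and without converse. A valid implication of length $n$ has an interpolant that can be computed, as a directed acyclic graph, in time $2^{O(n)}$. Its star height is $2^{O(n)}$ and its length is $2^{2^{O(n)}}$.

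We prove that all of these bounds are optimal. There are valid implications of length $O(n)$, without tests and of star height one, all of whose interpolants contain a single program of star height $2^{\Omega(n)}$ and length $2^{2^{\Omega(n)}}$. The interpolants may use tests and converse freely, and the formulas inside the tests need not be counted. The same bounds hold for explicit definitions.
\end{abstract}

\section{Introduction}

Propositional dynamic logic (PDL) was introduced by Fischer and Ladner~\cite{FL79}, and its decision problem was understood almost at once. Whether it has Craig interpolation remained unclear for more than forty years. The positive answer is due to Borzechowski, Gattinger, Hansen, Ramanayake, Trucco Dalmas and Venema~\cite{BGH26}, who build on Borzechowski's thesis~\cite{Bor88}. Kloibhofer, Trucco Dalmas and Venema~\cite{KTV25} extended it to PDL with converse (CPDL). Both proofs extract an interpolant from a cyclic proof.

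Once interpolants are known to exist, the next problem is how large they have to be. This is the subject of an active line of research. For K, K4, S4, GL, Grz and S5, exponential size is necessary and sufficient when subformulas are shared~\cite{tCKW26}. Tight bounds are also known for description logics~\cite{tCFS13} and hybrid logics~\cite{JKW26}. We know of no such analysis for PDL.

The problem has a feature that is absent from these logics. An interpolant in PDL may need \emph{new programs}, which occur on neither side of the implication. So one has to ask how complicated these programs must be. Lower bounds for regular expressions do not answer this, since programs contain tests, and tests can negate and look arbitrarily far ahead.

\paragraph{Contribution of this paper.}
We settle the problem for both logics. The measures of size are defined in Section~\ref{sec:basic}. In particular, the \emph{shallow length} of a program counts each of its tests as one symbol. Throughout the paper we put
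\[
\rho_n=\frac{2^n}{4(n+1)}.
\]

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item Given a valid CPDL implication $\varphi\to\psi$ of length $n$, one can compute a dag representing an interpolant in time $2^{O(n)}$. The interpolant has dag-size and star height $2^{O(n)}$, and length $2^{2^{O(n)}}$. It is a PDL formula whenever $\varphi$ and $\psi$ are.
\item For each $n\geq1$ there is a valid PDL implication $\varphi_n\to\psi_n$ of length $O(n)$, without tests and of star height one, whose sides share four atomic programs and one letter, with the following property. Every CPDL interpolant for it contains a program of star height at least $\rho_n$ and shallow length at least $2^{\rho_n/3-1}$.
\end{enumerate}
\end{thm}

Hence the worst-case dag-size and star height of interpolants are $2^{\Theta(n)}$, and their worst-case length is $2^{2^{\Theta(n)}}$. The doubly exponential bound persists if subformulas are shared but programs are written out.

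The proof of (1) does not assume the interpolation theorem. We eliminate pairs of types, and use the formulas found for the pairs already eliminated as tests in an automaton that records the types of one side only. For (2) we build a model in which tests and converse are of no help to simple programs. This reduces the problem to one about the cycle rank of finite automata.

\paragraph{Comparison to related work.}
Type elimination is due to Pratt~\cite{Pra79}. It was used to compute interpolants for guarded logics by Benedikt, ten Cate and Vanden Boom~\cite{BtCV16}; see~\cite{BtCI25} for the case of K. That the equations for an interpolant should be indexed by one side only is Borzechowski's idea~\cite{Bor88,BGH26}, and Lemma~\ref{lem:step} is a semantic counterpart of it. Our construction makes no use of a proof tree, and this is what keeps it within one exponential.

Cycle rank was introduced by Eggan~\cite{Egg63}. Lemma~\ref{lem:cover} is a variant of McNaughton's argument for star height~\cite{McN67}, and the use of cycle rank to bound the length of expressions is due to Gruber and Holzer~\cite{GH08}. Languages of walks were used for exponential lower bounds by Ehrenfeucht and Zeiger~\cite{EZ76}, and for doubly exponential ones by Gelade and Neven~\cite{GN12}. These results concern ordinary regular expressions. The passage to formulas with negation, nested tests and converse is the main new step of our lower bound.

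Doubly exponential length is known to be necessary for explicit definitions in $\mathcal{ALC}$ under a TBox~\cite{tCFS13}. That bound concerns a target language without programs. Interpolation is known to fail for the fragment of PDL with only the master modality~\cite{Stu09} and for the test-free fragment~\cite{Gat26}. Our lower bound adds all fragments of bounded positive star height to this list.

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:basic} fixes the measures of size and the automata for programs.
\item In Section~\ref{sec:upper} we construct interpolants and prove Theorem~\ref{thm:main}(1).
\item Section~\ref{sec:queue} shows that automata of small cycle rank cannot keep track of a queue.
\item In Section~\ref{sec:lower} we transfer this to formulas and prove Theorem~\ref{thm:main}(2).
\item Section~\ref{sec:conclusion} draws two consequences and lists open problems.
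\end{itemize}

\section{Formulas, programs and automata}\label{sec:basic}

In this section we recall the logic and associate an automaton with each program. The same automata serve in both halves of the proof.

\subsection{Basic notions and measures of size}

An \emph{action} is an atomic program or the converse of one. We write $\breve a$ for the converse of an action $a$, so that $\breve{\breve a}=a$. Formulas and programs of CPDL are given by
\[
\theta::=\top\mid p\mid\neg\theta\mid\theta\wedge\theta\mid\dia{\alpha}\theta,
\qquad
\alpha::=a\mid\theta?\mid\alpha\cup\alpha\mid\alpha;\alpha\mid\alpha^*,
\]
where $p$ is a proposition letter and $a$ an action. PDL is the fragment without converse. The other connectives and $[\alpha]$ are abbreviations. Subformulas include those occurring inside tests.

A model interprets each letter by a set of points and each atomic program $a$ by a relation $R_a$. The relation $R_{\breve a}$ is the converse of $R_a$, and $R_{\theta?}$ is the identity on the points satisfying $\theta$. The operations $\cup$, $;$ and $^*$ denote union, composition and reflexive transitive closure. A point $v$ satisfies $\dia\alpha\theta$ if $vR_\alpha v'$ for some $v'$ satisfying $\theta$.

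The \emph{vocabulary} of a formula consists of its letters and of the atomic programs that occur in it, with or without converse. An \emph{interpolant} for a valid implication $\varphi\to\psi$ is a formula $\chi$ in the vocabulary shared by $\varphi$ and $\psi$ such that $\varphi\to\chi$ and $\chi\to\psi$ are valid.

\begin{exa}\label{ex:even}
Put $\Theta(x)=x\wedge[a^*]((x\to[a]\neg x)\wedge(\neg x\to[a]x))$. The implication
\[
\Theta(x)\wedge\dia{a^*}(x\wedge p)\ \to\ \bigl(\Theta(y)\to\dia{a^*}(y\wedge p)\bigr)
\]
has the interpolant $\dia{(a;a)^*}p$. Its program describes the automaton that each side runs in its private letter.
\end{exa}

\begin{defi}
The \emph{length} of a formula is the number of nodes in its syntax tree. Its \emph{dag-size} is the number of distinct formulas and programs occurring in it.

The \emph{shallow tree} of a program $\alpha$ is its syntax tree with the tests regarded as leaves. The \emph{shallow length} $\|\alpha\|$ is the number of nodes of this tree, and the \emph{star height} $h(\alpha)$ is the largest number of stars on one of its branches. The star height of a formula is the largest star height of a program occurring in it.
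\end{defi}

The expressions along a branch of a syntax tree are distinct. Thus a formula of dag-size $d$ has length at most $2^d$ and star height at most $d$.

\subsection{Programs as automata}

We use a version of Thompson's construction~\cite{Tho68}. The automaton $\A(\alpha)$ has three states $\qin_\beta,\qmid_\beta,\qout_\beta$ for each node $\beta$ of the shallow tree of $\alpha$. If $\beta$ is a leaf, there is an edge $\qin_\beta\to\qout_\beta$ labelled by the action or test $\beta$. The remaining edges are \emph{silent}:
\[
\begin{array}{ll}
\beta=\gamma\cup\gamma': & \qin_\beta\to\qin_\gamma,\quad \qin_\beta\to\qin_{\gamma'},\quad \qout_\gamma\to\qout_\beta,\quad \qout_{\gamma'}\to\qout_\beta;\\[2pt]
\beta=\gamma;\gamma': & \qin_\beta\to\qin_\gamma,\quad \qout_\gamma\to\qmid_\beta,\quad \qmid_\beta\to\qin_{\gamma'},\quad \qout_{\gamma'}\to\qout_\beta;\\[2pt]
\beta=\gamma^*: & \qin_\beta\to\qmid_\beta,\quad \qmid_\beta\to\qin_\gamma,\quad \qout_\gamma\to\qmid_\beta,\quad \qmid_\beta\to\qout_\beta.
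\end{array}
\]
We write $\qin$ and $\qout$ for $\qin_\alpha$ and $\qout_\alpha$. No edge leaves $\qout$, and a state with an outgoing action edge has no other outgoing edge.

Silent edges and test edges are called \emph{local}. A local edge is \emph{enabled} at a point if it is silent or its test holds there. A \emph{run} in a model is a sequence $(r_0,v_0),\dots,(r_k,v_k)$ in which each step follows an edge $r_j\to r_{j+1}$. If the edge is labelled by an action $a$, we require $v_jR_av_{j+1}$. If it is local, we require that it is enabled at $v_j$ and that $v_{j+1}=v_j$. By induction on $\alpha$, we have $vR_\alpha v'$ iff there is a run from $(\qin,v)$ to $(\qout,v')$.

\begin{defi}
Let $\delta=\dia\alpha\theta$. A run of $\A(\alpha)$ is \emph{accepting} for $\delta$ if it ends in $\qout$ at a point satisfying $\theta$. An \emph{obligation} of $\delta$ is a pair $(\delta,r)$, where $r$ is a state of $\A(\alpha)$. It \emph{holds} at $v$ if an accepting run starts in $(r,v)$.

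Let $\Phi$ be a finite set of formulas closed under subformulas. Then $\Phi^+$ consists of $\Phi$ and all obligations of members of $\Phi$. The \emph{$\Phi$-type} of a point is the set of members of $\Phi^+$ that hold there. We write $v\equiv_\Phi v'$ if $v$ and $v'$ have the same $\Phi$-type.
\end{defi}

Clearly $\delta$ holds exactly where $(\delta,\qin)$ does. If $\Phi$ is the set of subformulas of a formula of length $n$, then $|\Phi^+|\le4n$.

\subsection{Cycle rank}

Graphs are finite and directed, and loops count as cycles. A \emph{component} is a strongly connected component.

\begin{defi}[\cite{Egg63}]
The \emph{cycle rank} $\crk(G)$ is $0$ if $G$ has no cycle. If $G$ is strongly connected and has an edge, then $\crk(G)=1+\min_v\crk(G-v)$. Otherwise $\crk(G)$ is the largest cycle rank of a component of $G$.
\end{defi}

We use two standard properties: cycle rank does not increase on passing to a subgraph, and deleting a vertex lowers it by at most one. The next lemma is essentially from~\cite{Egg63,GH08}.

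\begin{lem}\label{lem:rank}
For every program $\alpha$ we have $\crk(\A(\alpha))\le h(\alpha)$ and $\crk(\A(\alpha))\le3(1+\log_2\|\alpha\|)$.
\end{lem}
\begin{proof}
The first bound follows by induction. The automaton of a leaf has no cycle. For a union or a composition, each cycle lies in the automaton of one operand. For $\gamma^*$, each cycle that avoids $\qmid_{\gamma^*}$ lies in $\A(\gamma)$.

For the second bound, note that each edge joins states of the same node or of adjacent nodes. We show that the states of any connected set of $m$ nodes induce a graph of cycle rank at most $3(1+\log_2m)$. This is clear for $m=1$. Otherwise choose a node whose removal leaves connected sets of at most $m/2$ nodes, and delete its three states. No edges join the remaining parts, so the induction hypothesis gives the bound $3+3(1+\log_2(m/2))$.
\end{proof}

\section{Interpolants of exponential dag-size}
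\label{sec:upper}

In this section we prove the upper bound. We first describe which pairs of types can hold at the same point, and then construct a separating formula for each pair that cannot.

\begin{asm}
We fix a valid implication $\varphi\to\psi$ of length $n$, and put $\varphi_1=\varphi$ and $\varphi_2=\neg\psi$. Let $\Phi_i$ be the set of subformulas of $\varphi_i$. We write $\tp_i(v)$ for the $\Phi_i$-type of $v$, and $\tp(v)=(\tp_1(v),\tp_2(v))$. An action is \emph{shared} if its underlying atomic program is in the shared vocabulary.
\end{asm}

\subsection{Pairs of types}

An \emph{$i$-candidate} is a set $t\subseteq\Phi_i^+$ that respects $\top$, $\neg$ and $\wedge$ on $\Phi_i$ and satisfies the following for each $\delta=\dia\alpha\theta$ in $\Phi_i$:
\begin{enumerate}
\item[(C1)] $\delta\in t$ iff $(\delta,\qin)\in t$, and $\theta\in t$ iff $(\delta,\qout)\in t$.
\item[(C2)] If a local edge $r\to r'$ is enabled in $t$ and $(\delta,r')\in t$, then $(\delta,r)\in t$.
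\end{enumerate}
Here an edge is enabled in $t$ if it is silent or its test belongs to $t$.

For $i$-candidates $t,t'$ and an action $a$, we write $t\to_at'$ if the following holds for each $\delta=\dia\alpha\theta$ in $\Phi_i$ and each edge $r\to r'$ of $\A(\alpha)$:
\begin{itemize}
\item if the label is $a$ and $(\delta,r')\in t'$, then $(\delta,r)\in t$;
\item if the label is $\breve a$ and $(\delta,r')\in t$, then $(\delta,r)\in t'$.
\end{itemize}
Thus $t\to_at'$ iff $t'\to_{\breve a}t$. If neither $a$ nor $\breve a$ occurs in $\varphi_i$, the relation holds between all $i$-candidates.

A \emph{pair} $z=(z_1,z_2)$ consists of a $1$-candidate and a $2$-candidate that agree on the shared letters. We put $z\to_az'$ if $z_i\to_az_i'$ for both $i$. For every point $v$ of every model, $\tp(v)$ is a pair; we call such pairs \emph{realised}. Moreover,
\begin{equation}\label{eq:edges}
vR_av'\quad\text{implies}\quad\tp(v)\to_a\tp(v').
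\end{equation}

\begin{defi}
Let $Z$ be a set of pairs and let $\delta=\dia\alpha\theta$ be in $\Phi_i$. A \emph{$Z$-run} is defined like a run of $\A(\alpha)$, with the members of $Z$ as points, $\to_a$ in place of $R_a$, and a local edge enabled at $z$ if it is enabled in $z_i$. It is accepting if it ends in some $(\qout,z)$ with $\theta\in z_i$.

A \emph{defect} of $Z$ at $z\in Z$ is an obligation $(\delta,r)\in z_i$, for $i=1$ or $i=2$, such that no accepting $Z$-run starts in $(r,z)$.
\end{defi}

\begin{lem}\label{lem:model}
\mbox{}
\begin{enumerate}
\item If $Z$ contains all realised pairs, then $\tp$ maps accepting runs to accepting $Z$-runs. In particular, $Z$ has no defect at a realised pair.
\item If $Z$ has no defect, then every member of $Z$ is realised.
\end{enumerate}
\end{lem}
\begin{proof}
The first item follows from~\eqref{eq:edges}.

For the second, make $Z$ into a model by putting $R_a={\to_a}$ and letting a letter hold at $z$ iff it belongs to $z_1\cup z_2$. We show by induction on the formulas of $\Phi_i$ that each of them, and each of its obligations, holds at $z$ iff it belongs to $z_i$. For letters we use that $z_1$ and $z_2$ agree on the shared ones. The Boolean cases are immediate.

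Let $\delta=\dia\alpha\theta$. By the induction hypothesis for $\theta$ and the tests of $\alpha$, the accepting runs in this model are exactly the accepting $Z$-runs. If $(\delta,r)\in z_i$, such a run starts in $(r,z)$, because there is no defect. Conversely, suppose such a run starts in $(r,z)$. Going backwards along it and using (C1), (C2) and the definition of $\to_a$, we obtain $(\delta,r)\in z_i$. The claim for $\delta$ follows by (C1). Hence $\tp(z)=z$.
\end{proof}

Let $T_i$ be the set of $\Phi_i$-types of points in arbitrary models. Starting from the set of all pairs, repeatedly delete a pair at which there is a defect. By Lemma~\ref{lem:model}, exactly the realised pairs remain, and $T_1$ and $T_2$ are their projections. There are $2^{O(n)}$ pairs, and defects are found by graph reachability. So $T_1$ and $T_2$ are computable in time $2^{O(n)}$.

\subsection{Separators}

\begin{defi}
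Let $s\in T_1$ and $t\in T_2$. A \emph{separator} for $(s,t)$ is a formula in the shared vocabulary that holds at every point of $\Phi_1$-type $s$ and fails at every point of $\Phi_2$-type $t$.
\end{defi}

A realised pair has no separator. The next lemma is the heart of the construction.

\begin{lem}\label{lem:step}
Let $Z\subseteq T_1\times T_2$ be a set of pairs, and suppose that a separator $I_{s,t}$ is given for every $(s,t)\in(T_1\times T_2)\setminus Z$. If $Z$ has a defect at $(s_0,t_0)$, then $(s_0,t_0)$ has a separator. It can be obtained by adding $2^{O(n)}$ nodes to a dag that contains the given separators.
\end{lem}
\begin{proof}
We treat a defect $(\delta,r)\in t_0$, where $\delta=\dia\alpha\theta$. The other case follows by exchanging the two sides and negating all separators. Note that $Z$ contains all realised pairs.

For $t\in T_2$, define the \emph{guard}
\[
G_t=\bigwedge\{\neg I_{s,t}\mid s\in T_1,\ (s,t)\notin Z\}.
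\]
By the definition of a separator, every point $v$ satisfies:
\begin{enumerate}
\item[(G1)] if $\tp_2(v)=t$, then $G_t$ holds at $v$;
\item[(G2)] if $G_t$ holds at $v$, then $(\tp_1(v),t)\in Z$.
\end{enumerate}

We define an automaton $\B$ whose edges are labelled by programs. It has a final state $f$ and a state $(q,t)$ whenever $q$ is a state of $\A(\alpha)$, $t\in T_2$ and $(\delta,q)\in t$. Its edges are:
\begin{enumerate}
\item[(B1)] $(q,t)\to(q',t')$ labelled $G_t?;a$, if $q\to q'$ is labelled by a shared action $a$ and $t\to_at'$;
\item[(B2)] $(q,t)\to(q',t)$ labelled $G_t?$, if $q\to q'$ is a local edge enabled in $t$;
\item[(B3)] $(q,t)\to f$ labelled $G_t?$, if $q=\qout$ or the edge leaving $q$ is labelled by an action that is not shared.
\end{enumerate}
Let $\beta$ be a regular expression, over these labels, for the walks from $(r,t_0)$ to $f$. The formula $E=\dia\beta\top$ is in the shared vocabulary. We claim that $\neg E$ is a separator for $(s_0,t_0)$.

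Suppose that $\tp_2(v)=t_0$. Take an accepting run from $(r,v)$, and stop it just before its first action that is not shared, or at its end if there is none. Replace each configuration $(q,v')$ by $(q,\tp_2(v'))$. These are states of $\B$, since the rest of the run witnesses $(\delta,q)$. By~\eqref{eq:edges} they form a walk in $\B$, which can be completed by an edge (B3). All guards on the way hold by (G1). So $E$ holds at $v$.

Now suppose that $\tp_1(v)=s_0$ and that $E$ holds at $v$. Then a walk
\[
(r,t_0)=(q_0,t_0),\ (q_1,t_1),\ \dots,\ (q_k,t_k),\ f
\]
of $\B$ can be executed through points $v=v_0,v_1,\dots,v_k$. The guard $G_{t_j}$ holds at $v_j$, so $z^j=(\tp_1(v_j),t_j)$ belongs to $Z$ by (G2). At an edge (B1) we have $z^j\to_az^{j+1}$: in the first coordinate by~\eqref{eq:edges}, and in the second by the definition of $\B$. At an edge (B2) we have $z^j=z^{j+1}$. Therefore the $(q_j,z^j)$ form a $Z$-run from $(r,(s_0,t_0))$.

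If $q_k=\qout$, this run is accepting by (C1). Otherwise the only edge leaving $q_k$ carries an action $a$ that is not shared. Choose a point $v'$, in some model, with $\tp_2(v')=t_k$. Since $(\delta,q_k)\in t_k$, there is an accepting run from $(q_k,v')$. Its first step goes along $a$ to some $(q',v'')$. We have $z^k\to_a\tp(v'')$: in the second coordinate by~\eqref{eq:edges}, and in the first because neither $a$ nor $\breve a$ occurs in $\varphi_1$. By Lemma~\ref{lem:model}(1), the rest of this run gives an accepting $Z$-run from $(q',\tp(v''))$. In both cases we have contradicted the choice of the defect. This proves the claim.

It remains to count. The guards need $O(|T_1||T_2|)$ new nodes. Number the states of $\B$ by $1,\dots,m$, where $m=2^{O(n)}$. Let $\beta^0_{xy}$ be the label of the edge from $x$ to $y$, or $\bot?$ if there is none, and put
\[
\beta^j_{xy}=\beta^{j-1}_{xy}\ \cup\ \bigl(\beta^{j-1}_{xj};(\beta^{j-1}_{jj})^*;\beta^{j-1}_{jy}\bigr).
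\]
As usual~\cite{MY60}, $\beta^m_{xy}$ describes the nonempty walks from $x$ to $y$. All these programs together need $O(m^3)$ new nodes.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Compute $T_1$ and $T_2$. Initially, let $Z$ consist of those $(s,t)\in T_1\times T_2$ that agree on the shared letters. Every other element of $T_1\times T_2$ has a literal as a separator. As long as $Z$ has a defect, use Lemma~\ref{lem:step} to construct a separator for the pair concerned, and delete this pair from $Z$. There are $2^{O(n)}$ rounds. Each takes time $2^{O(n)}$ and adds $2^{O(n)}$ nodes to one common dag.

At the end, all members of $Z$ are realised, by Lemma~\ref{lem:model}(2). Since $\varphi\to\psi$ is valid, $Z$ contains no $(s,t)$ with $\varphi\in s$ and $\neg\psi\in t$. So we may put
\[
\chi=\bigvee_{s\in T_1,\ \varphi\in s}\quad\bigwedge_{t\in T_2,\ \neg\psi\in t}I_{s,t}.
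\]
If $\varphi$ holds at $v$, the disjunct for $s=\tp_1(v)$ holds at $v$. If $\psi$ fails at $v$, then in every disjunct the conjunct for $t=\tp_2(v)$ fails at $v$. Thus $\chi$ is an interpolant of dag-size $2^{O(n)}$, and the bounds on length and star height follow. All actions of $\chi$ occur in $\varphi$ or $\psi$, so no converse is introduced.
\end{proof}

\section{Automata for a queue}\label{sec:queue}

We now prepare the lower bound. This section concerns only graphs and words.

Fix $n\ge1$ and let $\Sigma=\{a_{00},a_{01},a_{10},a_{11}\}$. We read $a_{bc}$ as an operation on a queue of $n$ bits, which removes $b$ at the front and appends $c$ at the back.

\begin{defi}
The de Bruijn graph $D$ has vertex set $\{0,1\}^n$ and an edge $bx\to xc$ labelled $a_{bc}$ for all bits $b,c$ and all $x\in\{0,1\}^{n-1}$. A word over $\Sigma$ is \emph{legal from} a vertex if it labels a walk starting there. It is \emph{legal} if it is legal from some vertex, and \emph{illegal} otherwise.
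\end{defi}

The graph $D$ is strongly connected, and $a_{00}$ labels a loop at $0^n$. Factors of legal words are legal. A legal word of length at least $n$ labels exactly one walk. This walk starts at the first $n$ bits removed and ends at the last $n$ bits appended.

\begin{exa}
For $n=2$, the word $a_{01}a_{00}a_{10}$ labels the walk $00,01,10,00$. The word $a_{01}a_{00}a_{00}$ is illegal, since its last operation should remove the bit appended by its first.
\end{exa}

\begin{lem}\label{lem:debruijn}
$\crk(D)\ge\rho_n$.
\end{lem}
\begin{proof}
Put $N=2^n$, and let $X$ be a set of fewer than $\rho_n$ vertices. We first show that $D-X$ has a component with more than $N/2$ vertices.

For vertices $x,y$, the $n+1$ factors of length $n$ of the string $xy$ form a walk from $x$ to $y$. A given vertex appears at a given position of this walk for exactly $N$ pairs $(x,y)$. So the number of pairs for which this walk, or the one from $y$ to $x$, meets $X$ is at most $2(n+1)|X|N<N^2/2$. Every other pair lies within a component of $D-X$. Hence the squares of the component sizes add up to more than $N^2/2$, and some component has more than $N/2$ vertices. It is unique and contains an edge.

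Let $X_0=\emptyset$. For $j<\rho_n$, let $C_j$ be the large component of $D-X_j$. Choose $x\in C_j$ with $\crk(C_j)=1+\crk(C_j-x)$, and put $X_{j+1}=X_j\cup\{x\}$. If $j+1<\rho_n$, then $C_{j+1}$ lies in a component of $D-X_j$, which must be $C_j$. Thus $\crk(C_j)\ge1+\crk(C_{j+1})$. There are $\lceil\rho_n\rceil$ graphs $C_j$, and the last has cycle rank at least one.
\end{proof}

A \emph{$\Sigma$-automaton} is a graph whose edges are silent or labelled in $\Sigma$. The label of a walk is the word formed by its non-silent edges. The automaton is \emph{sound} if all its walks have legal labels. It \emph{covers} a subgraph $H$ of $D$ if the label of every walk in $H$ is the label of one of its own walks.

\begin{lem}\label{lem:cover}
Let $H$ be a strongly connected subgraph of $D$ with at least one edge. If a sound $\Sigma$-automaton $\A$ covers $H$, then $\crk(\A)\ge\crk(H)$.
\end{lem}
\begin{proof}
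We use induction on the number of states of $\A$.

First, some component of $\A$ covers $H$. Otherwise, choose for each component a walk in $H$ whose label it cannot read. Join these into a closed walk in $H$, with label $w$. If $\A$ has $m$ components, a walk labelled $w^m$ changes component at most $m-1$ times. So it reads one copy of $w$ inside a single component, a contradiction.

Let $C$ be a component that covers $H$. It has a non-silent edge, so each state $r$ of $C$ has incoming and outgoing walks in $C$ with labels $w_1$ and $w_2$ of length at least $n$. By soundness, $w_1w_2$ is legal. Hence the last $n$ bits appended by $w_1$ equal the first $n$ bits removed by $w_2$. This vertex of $D$ is therefore independent of both choices. Call it $\pos(r)$.

Suppose that a walk in $C$ has the same label as a walk $\pi$ in $D$ of length at least $n$. Then $\pos(r)$ lies on $\pi$ for each state $r$ that it visits. To see this, extend the walk in $C$ by at least $n$ letters at both ends. The extended label is legal. Its walk in $D$ passes through $\pos(r)$ at the position of $r$, and its middle part is $\pi$ by uniqueness.

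Now choose $r$ with $\crk(C)=1+\crk(C-r)$. If $H-\pos(r)$ has no cycle, then $\crk(H)\le1\le\crk(C)$. Otherwise let $H'$ be a component of $H-\pos(r)$ of largest cycle rank. It has an edge, and $\crk(H)\le1+\crk(H')$. Every walk in $H'$ extends to one of length at least $n$ in $H'$. The label of the latter is read in $C$, by a walk that must avoid $r$. So $C-r$ covers $H'$, and the induction hypothesis gives
\[
\crk(\A)\ge1+\crk(C-r)\ge1+\crk(H')\ge\crk(H).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:replace}
Let $\A$ be a $\Sigma$-automaton with $\crk(\A)<\rho_n$. There is a closed walk in $D$ at $0^n$ whose label $w$ has the following property. Whenever $w$ labels a walk in $\A$ from $r$ to $r'$, some illegal word also labels a walk from $r$ to $r'$.
\end{prop}
\begin{proof}
Call $(r,r')$ \emph{safe} if there is a walk from $r$ to $r'$ and all such walks have legal labels. For a safe pair, let $\A_{r,r'}$ be the union of these walks. Every walk in $\A_{r,r'}$ extends to one from $r$ to $r'$, so $\A_{r,r'}$ is sound. By Lemmas~\ref{lem:debruijn} and~\ref{lem:cover}, it does not cover $D$. Choose a walk in $D$ whose label it cannot read.

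Join the chosen walks, for all safe pairs, into a closed walk at $0^n$, and let $w$ be its label. If $w$ labels a walk from $r$ to $r'$, then $(r,r')$ cannot be safe.
\end{proof}

\section{The lower bound}\label{sec:lower}

We now regard the elements of $\Sigma$ as atomic programs, and write $U$ for their union. Paths in a model are understood to follow these programs forwards. Consider the following property of a point:
\begin{quote}
$P_n$: some path starting at this point has a label that is legal from $0^n$ and ends at a point satisfying $p$.
\end{quote}
We give a short implication whose interpolants all define $P_n$, and then show that $P_n$ has no simple definition.

\subsection{The implications}

The letters $x_1,\dots,x_n$ will hold the queue, and $x_0$ will record whether the operations so far were legal. Put $\ell_1=x_0\wedge x_1$ and $\ell_0=x_0\wedge\neg x_1$. Let $S$ be the conjunction of
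\[
\begin{array}{ll}
(x_{j+1}\to[U]x_j)\wedge(\neg x_{j+1}\to[U]\neg x_j) & \text{for }1\le j<n,\\[2pt]
{[a_{b1}]x_n\wedge[a_{b0}]\neg x_n} & \text{for }b\in\{0,1\},\\[2pt]
(\ell_b\to[a_{bc}]x_0)\wedge(\neg\ell_b\to[a_{bc}]\neg x_0) & \text{for }b,c\in\{0,1\},
\end{array}
\]
and let $\Theta(\bar x)=x_0\wedge\neg x_1\wedge\dots\wedge\neg x_n\wedge[U^*]S$. With fresh letters $y_0,\dots,y_n$, define
\[
\varphi_n=\Theta(\bar x)\wedge\dia{U^*}(x_0\wedge p),
\qquad
\psi_n=\Theta(\bar y)\to\dia{U^*}(y_0\wedge p).
\]
These formulas have length $O(n)$ and star height one, and contain no tests. Their shared vocabulary is $\Sigma\cup\{p\}$.

\begin{lem}\label{lem:defines}
The implication $\varphi_n\to\psi_n$ is valid, and every CPDL interpolant for it holds exactly at the points with property $P_n$.
\end{lem}
\begin{proof}
Suppose that $\Theta(\bar x)$ holds at $v$, and consider a path from $v$ labelled $a_{b_1c_1}\cdots a_{b_mc_m}$. By induction on $m$, the values of $x_1,\dots,x_n$ at its end are the last $n$ bits of $0^nc_1\cdots c_m$, and $x_0$ holds there iff the label is legal from $0^n$. So, given $\Theta(\bar x)$, the formula $\dia{U^*}(x_0\wedge p)$ is equivalent to $P_n$. The same holds for $\bar y$, and validity follows.

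Let $\chi$ be an interpolant and $v$ a point of a model. Pass to the two-way unravelling from $v$. Its points are the finite sequences of forward and backward steps from $v$, and a one-step extension of a sequence is joined to it by an edge in the direction of that step. This preserves $\chi$ and $P_n$. A point of the unravelling is reached from the root by at most one forward path. We can therefore reinterpret $\bar x$ and $\bar y$ so that $\Theta(\bar x)\wedge\Theta(\bar y)$ holds at the root, without affecting $\chi$ or $P_n$. At the root, $P_n$ then implies $\varphi_n$, hence $\chi$. In turn $\chi$ implies $\psi_n$, hence $P_n$.
\end{proof}

\begin{rem}
The lower bound needs branching models. If a model is a single path, the legality of its label is expressed by
\[
\bigwedge_{c\in\{0,1\}}\neg\dia{U^*;(a_{0c}\cup a_{1c});U^{n-1};(a_{(1-c)0}\cup a_{(1-c)1})}\top,
\]
which has length $O(n)$ and star height one. We defeat formulas of this kind by letting illegal paths start everywhere.
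\end{rem}

\subsection{The model}

\begin{defi}
The model $M_0$ has as its points the words over $\Sigma$ and one further point $o$. The illegal words and $o$ are called \emph{dead}. For each $a\in\Sigma$ there are two kinds of edges:
\begin{itemize}
\item a \emph{spine} edge labelled $a$ from $au$ to $u$, for every word $u$;
\item an edge labelled $a$ from every point to every dead point.
\end{itemize}
The letter $p$ holds only at the empty word. All other letters and atomic programs are interpreted as empty.

We obtain $M_{k+1}$ from $M_k$ by adding a new point $y[a,v]$ for all points $y,v$ of $M_k$ and all $a\in\Sigma$. It satisfies the same letters as $y$. Its outgoing edges have the same labels and targets as those of $y$, and in addition it has an edge labelled $a$ to $v$. Let $M$ be the union of the models $M_k$.
\end{defi}

The points of $M_0$ acquire no new outgoing edges in $M$. The added points serve only to deal with converse. In the rest of this section, everything is evaluated in $M$.

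\begin{lem}\label{lem:dead}
Property $P_n$ holds at every word that is legal from $0^n$, and fails at $o$.
\end{lem}
\begin{proof}
For the first statement, follow the spine. For the second, consider a path from $o$ to the empty word, and take its last dead point. This is not $o$, since all successors of $o$ are dead. So it is an illegal word $u$. The rest of the path consists of spine edges and is labelled $u$. Hence the label of the whole path is illegal.
\end{proof}

An action step of a run is \emph{forward} if its action is in $\Sigma$, and \emph{backward} if its action is the converse of one in $\Sigma$. There are no other action steps in $M$. We show that backward steps reveal nothing beyond the type of the point where they start.

\begin{lem}\label{lem:back}
Let $\Phi$ be a finite set closed under subformulas that contains all proper subformulas of $\delta=\dia\alpha\theta$. Suppose that $v\equiv_\Phi v'$ and that some accepting run from $(r,v)$ begins with a backward step. Then $(\delta,r)$ holds at $v'$.
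\end{lem}
\begin{proof}
Write $y\unlhd_\Phi y'$ if $y$ and $y'$ satisfy the same letters and, for each $a\in\Sigma$, the following hold: every $a$-successor of $y$ is an $a$-successor of $y'$, and every $a$-successor of $y'$ has the $\Phi$-type of some $a$-successor of $y$. By construction,
\begin{equation}\label{eq:enlarge}
yR_av\ \text{ and }\ v\equiv_\Phi v'\quad\text{imply}\quad y\unlhd_\Phi y[a,v'].
\end{equation}
Call $\Phi$ \emph{good} if $y\unlhd_\Phi y'$ always implies $y\equiv_\Phi y'$. We prove the lemma for good sets, and then show that all sets are good.

\emph{Step 1.} Let $\Phi$ be good. We claim that
\begin{equation}\label{eq:mono}
\text{if }y\unlhd_\Phi y'\text{ and }(\delta,q)\text{ holds at }y,\text{ then it holds at }y'.
\end{equation}
We use induction on the length of an accepting run from $(q,y)$. Since $y\equiv_\Phi y'$, the two points agree on $\theta$ and on the tests of $\alpha$. This deals with the empty run and, by the induction hypothesis, with a local first step. A forward first step is also available from $y'$, with the same target. Suppose the first step is backward and leads to $(q',x)$, where $xR_ay$. Then $x\unlhd_\Phi x[a,y']$ by~\eqref{eq:enlarge}. By the induction hypothesis, $(\delta,q')$ holds at $x[a,y']$. This point is an $a$-predecessor of $y'$, so $(\delta,q)$ holds at $y'$.

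Now let the run in the statement of the lemma begin with a step to $(r',x)$, where $xR_av$. By~\eqref{eq:enlarge} and~\eqref{eq:mono}, $(\delta,r')$ holds at $x[a,v']$. Hence $(\delta,r)$ holds at $v'$.

\emph{Step 2.} The empty set is good. Let $\Phi'$ be nonempty, let $\eta$ be one of its longest members, and assume by induction that $\Phi=\Phi'\setminus\{\eta\}$ is good. Suppose that $y\unlhd_{\Phi'}y'$. Then $y\unlhd_\Phi y'$, so $y\equiv_\Phi y'$. If $\eta$ is not a diamond formula, the two points clearly agree on it.

Let $\eta$ be a diamond formula. By~\eqref{eq:mono}, its obligations pass from $y$ to $y'$. Conversely, take an accepting run from $(q,y')$. Its initial local steps can be copied at $y$. If the run then ends, so does the copy, and the copy is accepting. If it makes a forward step, we match this by a step from $y$ to a point of the same $\Phi'$-type, where the required obligation holds. If it makes a backward step, we apply Step~1. In each case $(\eta,q)$ holds at $y$. So $y\equiv_{\Phi'}y'$.
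\end{proof}

\subsection{Neutral words}

\begin{defi}
A word $u$ is \emph{neutral} for $\Phi$ if it is nonempty, labels a closed walk in $D$ at $0^n$, and satisfies $xu\equiv_\Phi o$ for every word $x$.
\end{defi}

\begin{prop}\label{prop:neutral}
Let $\Phi$ be a finite set of CPDL formulas closed under subformulas. If $\crk(\A(\alpha))<\rho_n$ for every $\dia\alpha\theta\in\Phi$, then some word is neutral for $\Phi$.
\end{prop}
\begin{proof}
The word $a_{00}$ is neutral for the empty set. We add formulas in order of length. So let $u$ be neutral for $\Phi$, and let $\delta$ be a formula whose proper subformulas are in $\Phi$. If $\delta$ is not a diamond formula, then $u$ is neutral for $\Phi\cup\{\delta\}$. Here we use that no letter holds at $o$ or at a nonempty word.

Let $\delta=\dia\alpha\theta$. Form a $\Sigma$-automaton $\A$ from $\A(\alpha)$ as follows. Keep the edges labelled in $\Sigma$, make the local edges that are enabled at $o$ silent, and delete all other edges. Then $\crk(\A)<\rho_n$. Take the word $w$ given by Proposition~\ref{prop:replace}, and put
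\[
u'=a_{00}\,w\,u.
\]
This word labels a closed walk at $0^n$ and is neutral for $\Phi$. It remains to show that each word $v=xu'$ satisfies the same obligations $(\delta,r)$ as $o$. We use throughout that words ending in $u$ agree with $o$ on $\theta$ and on the tests of $\alpha$.

Take an accepting run from $(r,o)$, and copy its initial local steps at $v$. If the run then ends, the copy is accepting. A forward step leads to a dead point, so it is also available from $v$. A backward step is dealt with by Lemma~\ref{lem:back}. Thus $(\delta,r)$ holds at $v$.

Conversely, take an accepting run from $(r,v)$. Follow it as long as it makes local steps and forward steps along the spine, stopping if it reaches the word $u$. All points on this initial part end in $u$. It therefore determines a walk in $\A$. There are two cases.

\emph{Case 1: the initial part does not reach $u$.} Since $o$ has a loop for every element of $\Sigma$, we can copy the initial part while staying at $o$. If the run now ends, the copy is accepting. If it makes a forward step, this step is not along the spine. It leads to a dead point and is available from $o$, after which we follow the original run. If it makes a backward step, we apply Lemma~\ref{lem:back}.

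\emph{Case 2: the initial part reaches $u$,} say in state $r_2$. The walk in $\A$ is then labelled $xa_{00}w$. Let $r_1$ be its state immediately after the displayed $a_{00}$. By the choice of $w$, there is a walk in $\A$ from $r_1$ to $r_2$ with an illegal label $w'$. The word $w'u$ is illegal too, and so it is a dead point.

We build a run from $(r,o)$. Follow the walk from $r$ to $r_1$, reading $x$ on the loops at $o$ and reading $a_{00}$ on the edge from $o$ to $w'u$. Then follow the new walk from $r_1$ to $r_2$, moving along the spine from $w'u$ to $u$. Its local edges are enabled, because all points passed end in $u$. We have arrived at $(r_2,u)$, and from there we follow the original run.

In both cases $(\delta,r)$ holds at $o$.
\end{proof}

\begin{thm}\label{thm:Pn}
Every CPDL formula that defines $P_n$ contains a program $\alpha$ with $h(\alpha)\ge\rho_n$ and $\|\alpha\|\ge2^{\rho_n/3-1}$.
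\end{thm}
\begin{proof}
Let $\chi$ define $P_n$. A neutral word is legal from $0^n$, so $\chi$ distinguishes it from $o$ by Lemma~\ref{lem:dead}. Hence no word is neutral for the set of subformulas of $\chi$. By Proposition~\ref{prop:neutral}, $\chi$ has a subformula $\dia\alpha\theta$ with $\crk(\A(\alpha))\ge\rho_n$. Now apply Lemma~\ref{lem:rank}.
\end{proof}

Together with Lemma~\ref{lem:defines}, this proves Theorem~\ref{thm:main}(2). Dag-size is at least star height, so it is also at least $\rho_n$. In particular, no algorithm can write down interpolants as dags in time $2^{o(n)}$.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that interpolants in PDL and CPDL have exponential dag-size and star height, and doubly exponential length, in the worst case. The second exponential is already needed to write down the regular structure of one program. We record two consequences.

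\begin{cor}
For no $k\ge1$ does the fragment of PDL or CPDL consisting of the formulas of star height at most $k$ have Craig interpolation.
\end{cor}
\begin{proof}
The fragment contains $\varphi_n$ and $\psi_n$, and $\rho_n>k$ for large $n$.
\end{proof}

Let $\sigma$ be a vocabulary and $q\notin\sigma$ a letter. Let priming rename all symbols outside $\sigma$. A formula $\varphi$ \emph{defines $q$ implicitly} from $\sigma$ if $\varphi\wedge\varphi'\to(q\leftrightarrow q')$ is valid. An \emph{explicit definition} is a formula $\chi$ in the vocabulary $\sigma$ such that $\varphi\to(q\leftrightarrow\chi)$ is valid.

\begin{cor}
In PDL and in CPDL, implicit definitions of length $n$ can be made explicit in time $2^{O(n)}$, as dags. In the worst case, explicit definitions need dag-size and star height $2^{\Theta(n)}$, and length $2^{2^{\Theta(n)}}$.
\end{cor}
\begin{proof}
An interpolant for $\varphi\wedge q\to(\varphi'\to q')$ is an explicit definition, which gives the upper bounds. For the lower bounds, take $\sigma=\Sigma\cup\{p\}$ and
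\[
\varphi=\Theta(\bar x)\wedge\bigl(q\leftrightarrow\dia{U^*}(x_0\wedge p)\bigr).
\]
Wherever $\varphi$ holds, $q$ is equivalent to $P_n$, so $q$ is implicitly defined. On a two-way unravelling we can interpret $\bar x$ and $q$ so that $\varphi$ holds at the root. Hence every explicit definition defines $P_n$, and Theorem~\ref{thm:Pn} applies.
\end{proof}

The following questions are not addressed by our proofs.
\begin{enumerate}
\item Our bounds match up to the constant factor multiplying $n$. What is the optimal constant, in terms of the number of subformulas and automaton states of the input?
\item Tests cannot be avoided in interpolants~\cite{Gat26}, and our construction may nest them exponentially deep. Is this depth necessary?
\item Does $P_n$ have a definition of singly exponential length when the interpolant may use intersection of programs, or the fixpoint operators of the modal $\mu$-calculus?
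\end{enumerate}

\end{document}
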